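\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{The exact gauge of the largest slice of fractal percolation}
\author{Claude}
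\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact Hausdorff gauge of the largest intersection of fractal percolation in $\R^d$ with a $k$-plane, for all $d$, $k$ and all values of the parameter. In the critical case the gauge is $1/\log(1/r)$, which closes a gap left by Shmerkin and Suomala. In the critical planar case we also show that the longest slice of the $n$-th approximation has length asymptotic to $\frac{\log 2}{2}n^22^{-n}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$ and $2^{-d}<p<1$, and write $\cD_n$ for the closed dyadic subcubes of $[0,1]^d$ of level $n$, that is, of side $2^{-n}$. Declare each cube of positive level \emph{chosen} with probability $p$, independently of all others. A cube is \emph{retained} if it and all its ancestors of positive level are chosen; the unit cube is always retained. Let $A_n$ be the union of the retained cubes of $\cD_n$. Dyadic fractal percolation is the random set
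\[
A=\bigcap_{n\ge0}A_n\,.
\]
It is non-empty with positive probability, and then almost surely has dimension $d+\log_2p$; see \cite{LP} for background.

Fix $1\le k\le d-1$. A \emph{slice} is a set $A\cap V$, where $V$ is an affine $k$-plane. Its expected dimension is
\[
\sigma=k+\log_2p\,.
\]
Slices and projections of $A$ have been studied uniformly over all planes in, among other works, \cite{RS,SS15,PR,SS18}. Our question is the following:
\[
\text{In which gauge does the largest slice have positive and finite measure?}
\]

Shmerkin and Suomala \cite{SS25} investigated the largest slice for $d=2$, $k=1$. For $p<\frac12$ they found its cardinality. At the critical value $p=\frac12$ they proved that almost surely every line meets $O(n^3)$ retained squares of level $n$, and that on non-extinction some horizontal slice has positive measure in the gauge $\log\log(1/r)/\log(1/r)$ \cite[Theorem 1.2]{SS25}. This places the critical gauge between $\log^{-3}(1/r)$ and $\log\log(1/r)/\log(1/r)$. We show that it is
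\[
\phi(r)=\frac1{\log(1/r)}\,,
\]
in every dimension and in every direction.

\begin{theorem}\label{thm:critical}
Let $p=2^{-k}$. There are constants $0<c,M<\infty$, depending only on $d$ and $k$, such that the following hold almost surely on $A\ne\varnothing$.
\begin{enumerate}[label=\textbf{(\Alph*)},font=\upshape]
\item\label{A} For all large $n$ and all $k$-planes $V$, at most $Mn^2$ retained cubes of level $n$ meet $V$, and $A\cap V$ can be covered by at most $Mn$ cubes of level $n$.
\item\label{B} Every $k$-plane has a translate $V$ such that $\HH^\phi(A\cap V)\ge c$.
\end{enumerate}
\end{theorem}

This settles the problem for all gauge functions at once.

\begin{corollary}\label{cor:gauges}
Let $p=2^{-k}$. There is a constant $\kappa=\kappa(d,k)\in(0,\infty)$ such that, almost surely on $A\neq\varnothing$,
\[
\sup_V\HH^\phi(A\cap V)=\kappa\,,
\]
and for every gauge function $\psi$, some slice has positive $\HH^\psi$ measure if and only if $\liminf_{r\to0}\psi(r)\log(1/r)>0$.
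\end{corollary}

We do not determine $\kappa$. For the slices of the approximations $A_n$ in the plane, we do find the exact constant. The bound obtained in \cite{SS25} for the supremum below is $O(n^32^{-n})$.

\begin{theorem}\label{thm:constant}
Let $d=2$ and $p=\frac12$. Almost surely on $A\ne\varnothing$,
\[
\lim_{n\to\infty}\frac{2^n}{n^2}\,\sup_{\ell}\HH^1(A_n\cap\ell)=\frac{\log2}{2}\,,
\]
where the supremum is over all lines.
\end{theorem}

In particular, the quantity bounded by $O(n^3)$ in \cite{SS25} has order exactly $n^2$. Our last result covers all the remaining values of $p$.

\begin{theorem}\label{thm:noncritical}
The following hold almost surely on $A\ne\varnothing$.
\begin{enumerate}[label=\textbf{(\Alph*)},start=3,font=\upshape]
\item\label{C} If $p<2^{-k}$, then the maximal cardinality of a slice is the largest integer $N$ with $N|\sigma|<(k+1)(d-k)$.
\item\label{D} If $p>2^{-k}$, then $0<\sup_V\HH^{\phi_\sigma}(A\cap V)<\infty$, where
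\[
\phi_\sigma(r)=r^\sigma\bigl(\log\log(1/r)\bigr)^{1-\sigma/k}\,.
\]
\end{enumerate}
\end{theorem}

For $d=2$, Claim \ref{C} is \cite[Theorem 1.1]{SS25}, and our proof follows the same first and second moment scheme. In Claim \ref{D}, the gauge for one coordinate plane is due to Graf, Mauldin and Williams \cite{GMW}. What we add is finiteness for all planes simultaneously.

\begin{remark}
The two bounds in Claim \ref{A} differ because a retained cube of level $n$ has probability only $O(1/n)$ of surviving along a given plane to level $2n$. So counting retained cubes cannot by itself give the right gauge. For Claim \ref{B} we use a binary Cantor construction, as in \cite{SS25}. There, each branch consists of one square. Here, a branch at level $s$ is a family of $s$ cubes, which can be continued with probability bounded away from zero. This removes the factor $\log\log(1/r)$. The combination of large deviation bounds with nets of planes, which we use throughout, comes from \cite{PR,SS15,SS18}.
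\end{remark}

\begin{remark}
Zhao and Zhao \cite{ZZ} recently proved that the largest level set of planar Brownian motion has the same gauge $\phi$. They also use a binary construction on scales $e^{-a2^j}$. The formulation of Corollary \ref{cor:gauges} is modelled on their theorem, but we do not use their results.
\end{remark}

\section{Preliminaries}

\subsection{Notation}

We write $f=O(g)$, or $g=\Omega(f)$, if $|f|\le Cg$ for a constant $C$, which may depend on $d,k,p$ and on parameters fixed beforehand. Depending on the set, $|\cdot|$ is cardinality or Lebesgue measure. Integer parts of vectors are taken coordinatewise, and $\log$ is the natural logarithm. The $\sigma$-algebra generated by the choices at levels at most $n$ is $\cB_n$.

We use Chernoff's bounds in the following form. If $X$ is a sum of independent random variables with values in $[0,b]$, if $\mu\ge\EE X$ and $0<\delta\le1$, then
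\begin{equation}\label{eq:chernoff}
\PP(X\le\tfrac12\EE X)\le e^{-\EE X/(8b)}\,,\qquad \PP(X\ge(1+\delta)\mu)\le e^{-\delta^2\mu/(3b)}\,.
\end{equation}

\subsection{Hausdorff measures and a zero-one law}

A gauge function is a non-decreasing function $\psi\ge0$ with $\psi(0)=0$; only its values near $0$ matter. Let $\HH^\psi_\delta(E)$ be the infimum of $\sum_i\psi(\diam E_i)$ over countable covers of $E$ by sets of diameter at most $\delta$, and let $\HH^\psi=\sup_\delta\HH^\psi_\delta$. Since $\phi(ar)/\phi(r)\to1$ as $r\to0$ for every $a>0$, the measure $\HH^\phi$ is invariant under homotheties.

The next lemma is a form of the zero-one law for inherited properties \cite[Proposition 5.6]{LP}.

\begin{lemma}\label{lem:01}
Let $P$ be a property that a compact set has whenever it contains a homothetic copy of a set with property $P$. If $A$ has $P$ on an event of positive probability, then $A$ has $P$ almost surely on $A\ne\varnothing$.
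\end{lemma}

\begin{proof}
The processes inside the retained cubes of level $n$ are independent rescaled copies of the original one, and their limit sets lie in $A$. Their number tends to infinity almost surely on $A\ne\varnothing$.
\end{proof}

\subsection{Planes and trees}

Let $\cM$ be the set of $(d-k)\times k$ matrices with entries in $[-1,1]$. After a permutation of the coordinates, any $k$-plane is the graph $V=V_{L,t}$ of a map $V(x)=Lx+t$ with $L\in\cM$: choose a maximal minor and apply Cramer's rule. By symmetry we need only consider such graphs. For those meeting $[0,1]^d$, the vector $t$ is bounded. Hence there is a family $\cV(\delta)$ of $O(\delta^{-(k+1)(d-k)})$ planes such that for each $V'$ meeting $[0,1]^d$, some $V\in\cV(\delta)$ satisfies $|V(x)-V'(x)|\le\delta$ on $[0,1]^k$.

Let $\cT(V,n)$ be the tree of dyadic cubes of level at most $n$ that are within distance $2^{-n}$ of $V$. By comparing volumes, there is an integer $C_0$ such that, for $0\le i\le j\le n$,
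\begin{equation}\label{eq:tree}
\text{each cube of }\cD_i\text{ contains at most }C_02^{k(j-i)}\text{ cubes of }\cT(V,n)\cap\cD_j\,.
\end{equation}

\begin{lemma}\label{lem:grid}
Let $n,r,s\ge0$ and $V=V_{L,t}$. Divide a dyadic cube in $\R^k$ of level $n+r-s$ into $2^{ks}$ closed dyadic cubes of level $n+r$. The proportion of these on which $\lfloor2^nV(x)\rfloor$ is not constant is at most $C_1(2^{-r}+2^{-s})$, where $C_1=C_1(d)$.
\end{lemma}

\begin{proof}
Let $f$ be a non-constant coordinate of $2^nV$, and let $\gamma2^n$ be the largest absolute value of a partial derivative of $f$, so that $0<\gamma\le1$. Take a row of $2^s$ small cubes in the corresponding direction. The values of $f$ at their centres form an arithmetic progression with step $\gamma2^{-r}$. If $\lfloor f\rfloor$ is not constant on one of the cubes, the value at its centre is within $k\gamma2^{-r-1}$ of an integer. At most $2^{s-r}+k+1$ integers arise in this way, each from at most $k+1$ cubes. Sum over rows and coordinates.
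\end{proof}

\subsection{Exponential moments}

Given weights $y\ge0$ on $\cD_n$ and a cube $Q$ of level at most $n$, put
\[
u(Q)=\log\EE\Bigl(\exp\sum_{R\in\cD_n\text{ retained},\,R\subset Q}y(R)\Bigm|Q\text{ is retained}\Bigr).
\]
Then $u=y$ on $\cD_n$. At lower levels, independence gives
\begin{equation}\label{eq:recursion}
u(Q)=\sum_{Q'\text{ child of }Q}g(u(Q'))\,,\qquad g(u)=\log(1-p+pe^u)\,.
\end{equation}

\section{Proof of Theorem \ref{thm:critical}}

In this section $p=2^{-k}$.

\subsection{Critical branching along a plane}

The third estimate below is a case of Lyons' bound for percolation on trees \cite{Ly}. We include a direct proof.

\begin{lemma}\label{lem:critical}
Let $s\ge1$, and let $R\in\cT=\cT(V,n)$ have level at most $n-s$. Let $N$ be the number of retained cubes of $\cT$ that lie in $R$, $s$ levels below it. Conditionally on $R$ being retained,
\[
\EE\exp\Bigl(\frac{N}{eC_0s}\Bigr)\le e^{1/s}\,,\qquad\EE N^2\le Cs\,,\qquad\PP(N>0)\le\frac Cs\,,
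\]
where $C=C(d,k)$.
\end{lemma}

\begin{proof}
We consider only descendants of $R$ in $\cT$, and measure their depth from $R$. For $Q$ of depth $j\le s$, let $w(Q)$ be $p^{s-j}$ times the number of its descendants of depth $s$. Then $w\le C_0$ by \eqref{eq:tree}, and $w(Q)=p\sum w(Q')$, summing over the children of $Q$. Apply \eqref{eq:recursion} with weight $\lambda=1/(eC_0s)$ on the cubes of depth $s$. Since $g(u)\le pu(1+u)$ for $0\le u\le1$, backward induction gives
\[
u(Q)\le(1+1/s)^{s-j}\lambda w(Q)\le1/s\,.
\]
This is the first bound. The second follows from $\lambda^2N^2/2\le e^{\lambda N}-1$.

Let $q(Q)$ be the probability that $Q$ has a retained descendant of depth $s$, given that $Q$ is retained, and put $a(Q)=-\log(1-pq(Q))\le\log2$. Then $a(Q)=h(\sum a(Q'))$ at depths below $s$, where $h(x)=-\log(1-p+pe^{-x})$ is concave and $h(0)=0$. Let $x_j$ be the sum of $a$ over the cubes of depth $j$, divided by $C_02^{kj}$. By \eqref{eq:tree} and Jensen's inequality (padding the sum with zeros),
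\[
x_j\le h(2^kx_{j+1})\le x_{j+1}-c_0x_{j+1}^2
\]
for a constant $c_0>0$. Here we used that $x_{j+1}\le\log2$, $h'(0)=2^{-k}$ and $h''<0$. Thus $1/x_j\ge1/x_{j+1}+c_0$, and $q(R)\le C_0x_0/p\le C_0/(pc_0s)$.
\end{proof}

\subsection{Proof of Claim \ref{A}}

Fix $V\in\cV(2^{-2n})$ and let $\cT=\cT(V,2n)$. Let $Z$ be the number of retained cubes in $\cT\cap\cD_n$, and let $K$ count those which contain a retained cube of $\cT\cap\cD_{2n}$. Lemma \ref{lem:critical} gives $\EE\exp(Z/(eC_0n))\le e$. It also gives, by independence,
\[
\EE(e^{\tau K}\mid\cB_n)\le\exp\bigl((e^\tau-1)CZ/n\bigr)\le\exp\bigl(Z/(eC_0n)\bigr)
\]
for a small constant $\tau>0$. Therefore
\[
\PP(Z\ge Mn^2\text{ or }K\ge Mn)\le e^{1-Mn/(eC_0)}+e^{1-\tau Mn}\,.
\]
The net has $2^{O(n)}$ elements. If $M$ is large, the Borel--Cantelli lemma shows that almost surely $Z<Mn^2$ and $K<Mn$ for all large $n$ and all $V$ in the net.

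Now let $V'$ be any plane, and let $V\in\cV(2^{-2n})$ approximate it. Every cube of level at most $2n$ that meets $V'$ lies in $\cT$. So at most $Z$ retained cubes of level $n$ meet $V'$, and the cubes counted by $K$ cover $A\cap V'$.\qed

\subsection{Proof of Claim \ref{B}}

Fix an integer $r\ge1$ with $C_12^{1-r}\le\frac12$. We say that $V$ \emph{crosses} the cube $I\times J\in\cD_n$, where $I\subset\R^k$, if there is a closed dyadic cube $I'\subset I$ of level $n+r$ on which $2^{-n}\lfloor2^nV(x)\rfloor$ is constant and equal to the lower corner of $J$. A crossed cube meets $V$.

\begin{lemma}\label{lem:growth}
There is $q>0$ such that the following holds for all large even $s$ and all $V$. Conditionally on $\cB_s$, any $s/2$ retained cubes of $\cD_s$ crossed by $V$ contain, with probability at least $q$, a total of at least $2s$ retained cubes of $\cD_{2s}$ crossed by $V$.
\end{lemma}

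\begin{proof}
Let $Q$ be one of the given cubes, with $I'$ as in the definition. By Lemma \ref{lem:grid}, $\lfloor2^{2s}V\rfloor$ is constant on at least half of the $2^{ks}$ subcubes of $I'$ of level $2s+r$. Each of these yields a crossed cube of $\cD_{2s}$ inside $Q$, and at most $2^{kr}$ yield the same one. So the number $N_Q$ of retained crossed cubes of $\cD_{2s}$ in $Q$ has mean at least $c_1=2^{-kr-1}$.

By Lemma \ref{lem:critical}, $\PP(N_Q>0)\le C/s$ and $\EE N_Q^2\le Cs$. With $c_2=c_1/(2C)$, it follows that
\[
c_1/2\le\EE\bigl(N_Q\mathbf 1[N_Q\ge c_2s]\bigr)\le\bigl(Cs\,\PP(N_Q\ge c_2s)\bigr)^{1/2}\,.
\]
Hence $\PP(N_Q\ge c_2s)\ge c_3/s$ for a constant $c_3>0$. The $N_Q$ are independent, and it suffices that $\lceil2/c_2\rceil$ of these events occur. By the Poisson limit theorem, the probability of this is bounded below for large $s$.
\end{proof}

Let $s_0$ be a large even integer and put $s_i=2^is_0$. Call $V$ \emph{$i$-good} if there are families $\cG_v$, indexed by the words $v\in\{0,1\}^j$, $0\le j\le i$, such that:
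\begin{itemize}
\item $\cG_v$ consists of $s_j$ retained cubes of $\cD_{s_j}$ crossed by $V$;
\item different words of the same length have disjoint families;
\item if $j<i$, each cube of $\cG_{v0}\cup\cG_{v1}$ lies in a cube of $\cG_v$.
\end{itemize}
Suppose $V$ is $i$-good. Split each of the $2^i$ last families into two halves, and apply Lemma \ref{lem:growth} to each half. By independence,
\begin{equation}\label{eq:step}
\PP\bigl(V\text{ is }(i+1)\text{-good}\mid\cB_{s_i}\bigr)\ge q^{2^{i+1}}\ge2^{-s_i/4}\,,
\end{equation}
provided $s_0\ge8\log_2(1/q)$.

We offset this small probability by following many parallel planes at once. Let $T=[\frac14,\frac12)^{d-k}$ and
\[
X_i(L)=\bigl|\{t\in T: V_{L,t}\text{ is }i\text{-good}\}\bigr|\,.
\]

\begin{proposition}\label{prop:good}
If $s_0$ is large, then with positive probability $X_i(L)\ge2^{-s_i/2}$ for all $i\ge0$ and all $L\in\cM$.
\end{proposition}

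\begin{proof}
Let $E_i$ be the event that the inequality holds at stage $i$ for all $L$. The implicit constants below do not depend on $s_0$.

Condition on $A_{s_0}=[0,1]^d$. For $t\in T$, the map $V_{L,t}$ sends $[0,\frac1{4k}]^k$ into $[0,\frac34]^{d-k}$. By Lemma \ref{lem:grid}, its graph crosses $\Omega(2^{ks_0})\ge s_0$ cubes of $\cD_{s_0}$. So $X_0=|T|$ and $E_0$ holds.

Write $s=s_i$, condition on $\cB_s$, and assume $E_i$. Fix $L$ and divide $T$ into dyadic cubes $J$ of level $s$. Let $\xi_J\in[0,1]$ be the proportion of $t\in J$ for which $V_{L,t}$ is $(i+1)$-good. By \eqref{eq:step} and Fubini's theorem,
\[
\sum_J\EE(\xi_J\mid\cB_s)\ge2^{(d-k)s}\,2^{-3s/4}\,.
\]
The variable $\xi_J$ depends only on the choices inside those cubes of $\cD_s$ that meet $V_{L,t}$ for some $t\in J$. If such a cube meets both $V_{L,t}$ and $V_{L,t'}$, then $|t-t'|_\infty\le(k+1)2^{-s}$. We can therefore divide the cubes $J$ into $O(1)$ classes, within each of which the $\xi_J$ are independent. Apply \eqref{eq:chernoff} to the class with the largest expected sum. Outside an event of probability $\exp(-\Omega(2^{s/4}))$,
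\begin{equation}\label{eq:oneL}
X_{i+1}(L)\ge\Omega(2^{-3s/4})\ge2\cdot2^{-s_{i+1}/2}\,.
\end{equation}

Given the percolation, whether $V$ is $(i+1)$-good is determined by the vectors $\lfloor2^{2s}V(x)\rfloor$ with $x\in2^{-2s-r}\Z^k\cap[0,1]^k$. Indeed, these determine the coarser integer parts, and $\lfloor 2^nV\rfloor$ is constant on a cube if it is constant on its vertices. For each $x$, replacing $L$ by $L'$ changes the vector only for a set of $t\in T$ of measure $O(2^{2s}\|L-L'\|)$. Hence
\[
|X_{i+1}(L)-X_{i+1}(L')|=O\bigl(2^{2(k+1)s}\|L-L'\|\bigr)\,.
\]
So $E_{i+1}$ follows once \eqref{eq:oneL} holds on a suitable net of $2^{O(s)}$ matrices. The probability that some $E_i$ fails is thus at most $\sum_i2^{O(s_i)}\exp(-\Omega(2^{s_i/4}))$, which is less than $1$ for large $s_0$.
\end{proof}

Fix such an $s_0$, assume the event in Proposition \ref{prop:good}, and let $L\in\cM$. For each $i$ choose $t_i\in T$ such that $V_{L,t_i}$ is $i$-good, together with its families $\cG_v$. For every word $v$ of length $i$, put mass $2^{-i}$ at a point of $V_{L,t_i}$ lying in a cube of $\cG_v$. This defines a probability measure $\mu_i$ on $A_{s_i}\cap V_{L,t_i}$.

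Suppose $2^{-s_{j+1}}<\rho\le2^{-s_j}$ and $i\ge j$. An open ball $B$ of radius $2\rho$ meets $O(1)$ cubes of $\cD_{s_j}$, and each of them belongs to at most one family. Hence
\[
\mu_i(B)=O(2^{-j})=O(1/s_{j+1})=O(\phi(\rho))\,.
\]
Along a subsequence, $t_i\to t$ and $\mu_i\to\mu$ weakly. The probability measure $\mu$ is supported on $A\cap V_{L,t}$ and satisfies the same bound for all small $\rho$. By the mass distribution principle, $\HH^\phi(A\cap V_{L,t})\ge c$ for a constant $c=c(d,k)>0$.

Thus, with positive probability, for every $L\in\cM$ there is such a $t$. By Lemma \ref{lem:01}, this holds almost surely on $A\neq\varnothing$. Claim \ref{B} follows on permuting the coordinates.\qed

\subsection{Proof of Corollary \ref{cor:gauges}}

By Claim \ref{A}, for all small $\rho$ every slice is covered by $O(\log(1/\rho))$ sets of diameter at most $\rho$. Thus
\[
\sup_V\HH^\psi(A\cap V)\le O(1)\liminf_{\rho\to0}\psi(\rho)\log(1/\rho)
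\]
for every gauge $\psi$. If the lower limit is positive, then $\HH^\psi$ dominates a positive multiple of $\HH^\phi$, and Claim \ref{B} applies.

It remains to see that $X=\sup_V\HH^\phi(A\cap V)$ is constant on $A\ne\varnothing$. It is measurable: when computed with open covers, $\HH^\phi_\delta(A\cap V)$ is upper semicontinuous in $(A,V)$, and $V$ ranges over a compact set. Now apply Lemma \ref{lem:01} to the properties $X>a$ with $a$ rational.\qed

\section{Proof of Theorem \ref{thm:constant}}

In this section $d=2$, $k=1$ and $p=\frac12$. By symmetry, we consider only lines $\ell(x)=\alpha x+\beta$ with $0\le\alpha\le1$.

\subsection{The upper bound}

Fix a small $\eps>0$ with $1/\eps\in\Z$. Let $\ell$ be a line that is not a horizontal line at dyadic height. For $Q\in\cD_j$, put
\[
I(Q)=\{x:(x,\ell(x))\in Q\}\,,\qquad w(Q)=2^j|I(Q)|\le1\,.
\]
Let $w_j(x)=w(Q)$ for $x\in I(Q)$, which is well defined almost everywhere. Let $Z(\ell)$ be the sum of $w$ over the retained squares of $\cD_n$, so that
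\begin{equation}\label{eq:length}
2^n\HH^1(A_n\cap\ell)=\sqrt{1+\alpha^2}\,Z(\ell)\,.
\end{equation}
Call a number $\tau\ge n/2$ \emph{admissible} for $\ell$ if, for all $j\le n$ and $Q\in\cD_j$,
\[
\Bigl|\Bigl\{x\in I(Q):\sum_{i=j+1}^nw_i(x)>\tau\Bigr\}\Bigr|\le e^{-8/\eps}|I(Q)|\,.
\]

\begin{lemma}\label{lem:laplace}
Let $\tau$ be admissible for $\ell$ and let $\theta=4(1-\eps)/\tau$. Then $\EE e^{\theta Z(\ell)}=O_\eps(1)$. The same bound holds conditionally on any one or two given squares of $\cD_n$ being retained.
\end{lemma}

\begin{proof}
Let $\Lambda=2\theta/\eps\le16/(\eps n)$. The function $\Psi(s)=s^2-((s-\Lambda)^+)^2$ is convex, and $\Psi(s)\le\min(s^2,2\Lambda s)$ for $s\ge0$. Define functions of $x$ by
\[
f_n=\theta\,,\qquad f_j=f_{j+1}+\tfrac14w_{j+1}\Psi(f_{j+1})\,.
\]
The first bound on $\Psi$ gives $1/f_j\ge1/f_{j+1}-w_{j+1}/4$. So $f_j(x)\le\theta/\eps$ whenever $\sum_{i=j+1}^nw_i(x)\le\tau$. The second gives $f_j\le\theta(1+\Lambda/2)^n\le\theta e^{8/\eps}$ everywhere. For $Q\in\cD_j$ with $w(Q)>0$, the average $\bar f(Q)$ of $f_j$ over $I(Q)$ is therefore at most $\theta/\eps+\theta\le\Lambda$.

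Define $u$ by \eqref{eq:recursion} with weights $y=\theta w$. We claim that $u(Q)\le w(Q)\bar f(Q)$. This is clear at level $n$. Let $Q\in\cD_j$, and assume the claim for its children $Q'$. We have $g(u)=u/2+\log\cosh(u/2)\le u/2+u^2/8$, and $\bar f(Q')^2=\Psi(\bar f(Q'))$. Jensen's inequality gives
\[
u(Q)\le\sum_{Q'}\frac{w(Q')}2\Bigl(\bar f(Q')+\frac{w(Q')}4\Psi(\bar f(Q'))\Bigr)\le\sum_{Q'}2^j\int_{I(Q')}f_j=w(Q)\bar f(Q)\,,
\]
as claimed. In particular, $u\le\Lambda$ on all squares, which proves the first assertion.

If we condition on two squares being retained, at most $8n$ subtrees branch off their ancestral lines, and these are independent. The logarithm of the conditional expectation is at most $2\theta+8ng(\Lambda)=O_\eps(1)$.
\end{proof}

The value $\tau=n$ is always admissible. Apply the lemma to one horizontal line in each of the $2^n$ rows of $\cD_n$. By Markov's inequality and the Borel--Cantelli lemma, for large $n$ every row contains at most $\frac{1+\eps}{1-\eps}\frac{\log2}4n^2$ retained squares. A horizontal line meets at most two rows, so the required bound holds for horizontal lines, up to the factor $\frac{1+\eps}{1-\eps}$.

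For the other lines, divide $[0,1]$ into intervals of length $\eps$. Fix one of them, $[\alpha_1,\alpha_2]$, and consider the slopes $\alpha>0$ in it. The factor $\sqrt{1+\alpha^2}$ in \eqref{eq:length} will be compensated by a smaller admissible value. This value depends on how close $\alpha$ is to a rational of small denominator.

\begin{lemma}\label{lem:admissible}
There is an integer $H\ge1$ with the following property. Let $m(\alpha)$ be the largest integer $m\in[0,n]$ such that $|a+b\alpha|\le2^{-m}$ for some $(a,b)\in\Z^2\setminus\{0\}$ with $|a|,|b|\le H$. For large $n$, the number
\[
\tau_m=m+(1-\alpha_1/3)(n-m)+3\eps n
\]
is admissible for every line with slope $\alpha\in[\alpha_1,\alpha_2]\setminus\{0\}$ and $m(\alpha)=m$.
\end{lemma}

\begin{proof}
The chord of the unit square with slope $\alpha$ through $(s,t)\in(0,1)^2$ has horizontal extent
\[
F_\alpha(s,t)=\min(s,t/\alpha)+\min(1-s,(1-t)/\alpha)\,,
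\]
with $F_0=1$. Extending periodically, $w_i(x)=F_\alpha(2^ix,2^i\ell(x))$ for almost every $x$. Note that $F_\alpha$ is non-increasing in $\alpha$. Its integral over the square is the integral over $\beta$ of the squared extent of the chord, which is $(1-\alpha)+2\alpha/3=1-\alpha/3$. Since $F_{\alpha_1}$ is bounded and continuous on $(0,1)^2$, it has a majorant $P$ that is a trigonometric polynomial with mean at most $1-\alpha_1/3+\eps$. Let $H$ bound the degree of $P$.

Let $Q\in\cD_j$ and $I=I(Q)$, with $|I|>0$. Choose $j'\ge j$ such that $2^{-j'-1}<|I|\le2^{-j'}$. For $x\in I$ we have $w_i(x)\le2^i|I|$ when $i>j$, so the levels $j<i\le j'$ contribute at most $2$ to $\sum w_i(x)$. The next $m$ levels contribute at most $m$.

There remain at most $n-m$ levels, namely $j'+m<i\le n$, and for these we use $w_i(x)\le P(2^ix,2^i\ell(x))$. We may assume $m<n$. The constant term of $P$ contributes at most $(n-m)(1-\alpha_1/3+\eps)$. Any other frequency $(a,b)$ of $P$ has $|a+b\alpha|>2^{-m-1}$, and so
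\[
\frac1{|I|}\int_I\Bigl|\sum_ie^{2\pi\sqrt{-1}\,2^i(ax+b\ell(x))}\Bigr|^2dx\le n+\sum_{i\ne i'}\frac{2^{m+j'+2}}{|2^i-2^{i'}|}=O(n)\,,
\]
where $i,i'$ range over the remaining levels. By Chebyshev's inequality, the non-constant terms of $P$ contribute more than $\eps n$ only on a proportion $O(1/n)$ of $I$. This bound is uniform in $\ell$ and $Q$, and the lemma follows.
\end{proof}

We next reduce the supremum to finitely many lines. Write $\ell$ as $x=\gamma y+\zeta$, where $\gamma=1/\alpha$. For $Q=[x_0,x_1]\times[y_0,y_1]$,
\[
|I(Q)|=\bigl(\min(x_1,\gamma y_1+\zeta)-\max(x_0,\gamma y_0+\zeta)\bigr)^+\,.
\]
The condition that $\ell$ passes through a given point defines a line in the $(\gamma,\zeta)$-plane, on which $\gamma$ is not constant. Suppose $A_n\neq\varnothing$. The lines given by the vertices of the retained squares of $\cD_n$ cut the region $\{\gamma>0,\ \alpha_1\le1/\gamma\le\alpha_2\}$ into closed convex polygons, none of which contains a full line. On each of them $Z$ is affine and bounded, so it attains its maximum at a vertex.

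Call $(Q_1,Q_2,\ell)$ a \emph{candidate} if $Q_1,Q_2\in\cD_n$, the slope of $\ell$ lies in $[\alpha_1,\alpha_2]\setminus\{0\}$, and one of the following holds:
\begin{itemize}
\item $\ell$ joins a vertex $v_1$ of $Q_1$ to a different vertex $v_2$ of $Q_2$;
\item $Q_1=Q_2$, and $\ell$ passes through a vertex of $Q_1$ with slope $\alpha_1$ or $\alpha_2$.
\end{itemize}
We have shown that the maximum of $Z$ is attained at a candidate whose squares are retained. We claim that, for $0\le m\le n$,
\begin{equation}\label{eq:candidates}
\sum_{\text{candidates with }m(\alpha)=m}\PP(Q_1,Q_2\text{ are retained})=O(n2^{2n-m})\,.
\end{equation}
Candidates of the second kind contribute $O(2^n)$. For those of the first kind, suppose the horizontal distance between $v_1$ and $v_2$ lies in $(2^{-i-1},2^{-i}]$, where $0\le i\le n$. The slope is within $2^{-m}$ of one of $O(1)$ fixed rationals. So for each of the $O(4^n)$ choices of $v_1$, there are $O(2^{n-i}(2^{n-i-m}+1))$ choices of $v_2$. The last common ancestor of $Q_1$ and $Q_2$ has level at most $i$, so both are retained with probability at most $2^{i-2n}$. Summing over $i$ gives \eqref{eq:candidates}.

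Put
\[
z_m=\frac{\log2}{4(1-\eps)}\,\tau_m\,(2n-m+\eps n)\,.
\]
By Lemmas \ref{lem:laplace} and \ref{lem:admissible} and by \eqref{eq:candidates}, the probability that some candidate has retained squares and $Z(\ell)\ge z_{m(\alpha)}$ is $O(n^22^{-\eps n})$. This is summable. For $0\le t\le1$, we have
\[
\bigl(t+(1-\tfrac{\alpha_1}3)(1-t)\bigr)(2-t)=2(1-\tfrac{\alpha_1}3)-(1-\alpha_1)t-\tfrac{\alpha_1}3t^2\le2(1-\tfrac{\alpha_1}3)\,.
\]
Taking $t=m/n$, we conclude that almost surely, for large $n$, all lines with slope in $[\alpha_1,\alpha_2]\setminus\{0\}$ satisfy
\[
Z(\ell)\le\bigl(1-\tfrac{\alpha_1}3+C\eps\bigr)\tfrac{\log2}2\,n^2\,,
\]
where $C$ is an absolute constant. Finally, $\sqrt{1+\alpha^2}\,(1-\alpha/3)\le1$ on $[0,1]$. Indeed,
\[
(1+\alpha^2)(3-\alpha)^2-9=\alpha(\alpha^3-6\alpha^2+10\alpha-6)\,,
\]
and the cubic increases to $-1$ on this interval. The upper bound follows from \eqref{eq:length} on letting $\eps\to0$.

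\subsection{The lower bound}

It suffices to find a long slice with subexponentially small probability.

\begin{proposition}\label{prop:lower}
Let $0<a<\frac{\log2}2$ and $\eta>0$. For large $n$, with probability at least $e^{-\eta n}$ there is a line $\ell$ with $\HH^1(A_n\cap\ell)\ge an^22^{-n}$.
\end{proposition}

\begin{proof}[Proof of the lower bound assuming Proposition \ref{prop:lower}]
Fix a small $\delta>0$ and let $n_1=\lfloor\delta n\rfloor$. By the Kesten--Stigum theorem, almost surely on $A\ne\varnothing$ there are at least $2^{n_1/2}$ retained squares of level $n_1$ for all large $n$. Given $\cB_{n_1}$, each of them independently contains a slice of $A_n$ of length at least $a(n-n_1)^22^{-n}$ with probability at least $2^{-n_1/4}$. The probability that $2^{n_1/2}$ of them all fail is at most $\exp(-2^{n_1/4})$, which is summable in $n$. Let $\delta\to0$ and $a\to\frac{\log2}2$.
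\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
We use a change of measure and a truncated second moment, as is customary for branching random walks. Choose $b>0$ and $0<\eps<\eta/5$ with $(1-2\eps)b\ge a$ and $4b(1+\eps)^2\le\log4$. Let $m$ be a large constant. We condition throughout on $A_m=[0,1]^2$, which costs a constant factor.

For $j\ge m$ put $z_j=b(j+J)^2$, where $J>0$ is determined by $z_m=2^m$. For $j>m$ put $\theta_j=z_j/z_{j-1}-1$, and let
\[
K_j=\tfrac{1+\theta_j}2\log(1+\theta_j)+\tfrac{1-\theta_j}2\log(1-\theta_j)=\tfrac12\theta_j^2+O(\theta_j^4)\,.
\]
We have $\theta_j^2z_{j-1}=b(2+1/(j-1+J))^2$. So we can fix $m$ such that, for all $j>m$,
\begin{equation}\label{eq:parameters}
\theta_j\le3/j\le\tfrac12\,,\qquad2z_{j-1}K_j\le4b(1+\eps)\,,\qquad\sum_{i>m}1/z_i\le\eps^2/10\,.
\end{equation}

Let $\pi$ be the uniform probability measure on the lines with $(\alpha,\beta)\in[0,n^{-2}]\times[0,\frac12]$. Call a dyadic interval $I\subset[0,1]$ of level $j\le n$ \emph{flat} for $\ell$ if, for every $i\le j$, the function $\lfloor2^i\ell\rfloor$ is constant on the level $i$ ancestor of $I$. Each of these conditions fails with $\pi$-probability at most $n^{-2}$, and the one for $i=0$ never fails. Hence
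\begin{equation}\label{eq:flat}
\pi(I\text{ is not flat})\le1/n\,.
\end{equation}
Above a flat interval $I$ of level $j$, the line stays in the square of $\cD_j$ with base $I$ and lower height $2^{-j}\lfloor2^j\ell\rfloor$. These squares form a tree $\cT_\ell$.

Let $\chi_Q=1$ if $Q$ is chosen, and $\chi_Q=-1$ otherwise. For $m\le j\le n$, define
\[
W_j(\ell)=\prod_{i=m+1}^j\ \prod_{Q}(1+\theta_i\chi_Q)\,,
\]
where $Q$ runs over the squares of $\cT_\ell\cap\cD_i$ whose parent is retained. This is a positive martingale of mean one. Let $\PP_\ell$ be the measure with density $W_n(\ell)$. Put $n'=\lfloor\eps n\rfloor$, and let $G_\ell$ be the event that:
\begin{enumerate}[label=(\roman*)]
\item $\cT_\ell\cap\cD_n$ has at least $an^2$ retained squares;
\item $W_j(\ell)\le4^je^{\eps n}$ for all $m\le j\le n$;
\item for each $j\in[n',n]$, no square of $\cD_{n'}$ contains more than $n^{7/4}$ retained squares of $\cT_\ell\cap\cD_j$.
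\end{enumerate}
By (i), it is enough to bound from below the probability that
\[
Y=\int W_n(\ell)\mathbf1[G_\ell]\,d\pi(\ell)
\]
is positive.

\emph{The first moment.} Consider the branching process on dyadic intervals that starts with all $2^m$ intervals of level $m$, and keeps each child of level $j$ with probability $(1+\theta_j)/2$. Under $\PP_\ell$, the retained squares of $\cT_\ell$ are distributed as the flat intervals of this process. We may realise the process independently of $\ell$.

Let $Z_j$ be its population at level $j$, so $\EE Z_j=z_j$. If $N_j$ counts the level $j$ descendants of one kept interval of level $i$, then $z_iN_j/z_j$ is a martingale of mean one. Summing the variances of its increments shows that its variance is at most $\sum_{l=i+1}^jz_i/z_l$. In particular, $Z_j/z_j$ is a martingale with variance at most $\eps^2/10$, by \eqref{eq:parameters}. By Doob's inequality, with probability at least $9/10$,
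\begin{equation}\label{eq:concentration}
|Z_j/z_j-1|\le\eps\quad\text{for all }m\le j\le n\,.
\end{equation}
We check that, when $\ell$ has law $\pi$, this implies (i)--(iii) outside an event of probability $o(1)$.

By \eqref{eq:flat} and Markov's inequality, with probability $1-o(1)$ at most $\eps z_n$ of the kept intervals of level $n$ are not flat. This gives (i).

Under $\PP_\ell$, the process $\log W_j(\ell)$ is the sum of a martingale and a compensator. On \eqref{eq:concentration}, the compensator is at most $\sum_{i=m+1}^j2Z_{i-1}K_i\le j\log4$. The martingale has variance $O(\sum_{i\le n}z_{i-1}\theta_i^2)=O(n)$, so it stays below $\eps n$ with probability $1-O(1/n)$. This gives (ii).

For an interval of level $n'$, the process $N_j$ is a submartingale with $\EE N_n^2=O(n)$. So its maximum exceeds $n^{7/4}$ with probability $O(n^{-5/2})$. Since $\EE Z_{n'}=O(n^2)$, we get (iii).

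Thus $\EE Y=\int\PP_\ell(G_\ell)\,d\pi(\ell)\ge\frac12$ for large $n$.

\emph{The second moment.} Let $\ell,\ell'$ satisfy
\begin{equation}\label{eq:distance}
2^{-h-1}<|\alpha-\alpha'|+|\beta-\beta'|\le2^{-h}
\end{equation}
for an integer $h\ge0$, and put $j_0=\min(n,h+n'+4)$. For $j_0<i\le n$, let $S_i$ be the number of squares of $\cT_\ell\cap\cT_{\ell'}\cap\cD_i$ whose parent is retained. Such squares lie above the interval $\{x\in[0,1]:|\ell(x)-\ell'(x)|\le2^{-i}\}$. If this interval is non-empty, then $|\beta-\beta'|\le|\alpha-\alpha'|+2^{-i}$, and so $|\alpha-\alpha'|\ge2^{-h-3}$. Its length is therefore at most $2^{h+4-i}<2^{-n'}$. So the squares in question lie in at most two squares of $\cT_\ell\cap\cD_{n'}$, and (iii) gives $S_i\le4n^{7/4}$. Consequently, on $G_\ell$,
\[
U:=\prod_{j_0<i\le n}(1+\theta_i^2)^{S_i}\le\exp\bigl(O(n^{3/4})\bigr)\le e^{\eps n}\,.
\]
Now $S_i$ is $\cB_{i-1}$-measurable, and $\EE(1+\theta_i\chi_Q)^2=1+\theta_i^2$. Conditioning level by level, we see that $W_n(\ell)W_n(\ell')/(W_{j_0}(\ell)U)$ has mean one. Together with (ii), this yields
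\[
\EE\bigl(W_n(\ell)W_n(\ell')\mathbf1[G_\ell]\bigr)\le4^{j_0}e^{2\eps n}\,.
\]
The pairs satisfying \eqref{eq:distance} have $\pi\times\pi$ measure $O(n^24^{-h})$. Summing over $h$, we get $\EE Y^2=O(n^34^{\eps n}e^{2\eps n})\le e^{4\eps n}$ for large $n$. By the Cauchy--Schwarz inequality, $\PP(Y>0)\ge\frac14e^{-4\eps n}$. Since $5\eps<\eta$, the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{thm:noncritical}}

\subsection{Proof of Claim \ref{C}}

Here $-(d-k)<\sigma<0$. Suppose first that $N|\sigma|\ge(k+1)(d-k)$. Fix $m$ and disjoint cubes $R_1,\dots,R_N\in\cD_m$. For $n\geq m$, let $Y_n$ count the tuples of retained cubes $Q_i\in\cD_n$, $Q_i\subset R_i$, that are met by a common $k$-plane. Using $\cV(2^{-n})$ and \eqref{eq:tree}, we get
\[
\EE Y_n=O\bigl(2^{(k+1)(d-k)n}2^{kNn}p^{Nn}\bigr)=O(1)\,.
\]
By Fatou's lemma, $\liminf Y_n<\infty$ almost surely. Discarding all children of the first cube of each tuple shows that $\PP(Y_{n+1}=0\mid\cB_n)\ge(1-p)^{2^dY_n}$. By L\'evy's zero-one law, almost surely $Y_n=0$ for some $n$. There are countably many choices of the $R_i$, so no slice has $N$ points.

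Now suppose that $N\ge k+1$ and $N|\sigma|<(k+1)(d-k)$; note that $N=k+1$ qualifies. Take small disjoint closed cubes $I_1,\dots,I_N\subset(0,1)^k$ such that points from any $k+1$ different cubes are affinely independent. Choose $x_i\in I_i$ uniformly, and $(L,t)$ uniformly in a small box, all independently. The box is chosen so that the points $z_i=(x_i,Lx_i+t)$ always lie in $(0,1)^d$. Let $\rho$ be the law of $z=(z_1,\dots,z_N)$.

Fix $m$ so that no cube of $\cD_m$ meets two of the sets $I_i\times\R^{d-k}$, and condition on $A_m=[0,1]^d$. Then $M_n=p^{-N(n-m)}\rho((A_n)^N)$, $n\ge m$, is a martingale of mean one, and
\[
\EE M_n^2\le\iint\prod_{i=1}^Np^{-j_i}\,d\rho(z)\,d\rho(z')\,,
\]
where $j_i$ is the last level at which $z_i$ and $z_i'$ share a cube. Given the $x_i$, any $k+1$ of the vectors $Lx_i+t$ have a uniformly bounded joint density. So a given sequence of values, ordered say as $j_1\ge\dots\ge j_N$, has probability $O(2^{-k\sum_ij_i}2^{-(d-k)\Sigma})$, where $\Sigma=j_1+\dots+j_{k+1}$. Its contribution to the integral is
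\[
O\bigl(2^{|\sigma|\sum_ij_i-(d-k)\Sigma}\bigr)=O\bigl(2^{(N|\sigma|/(k+1)-(d-k))\Sigma}\bigr)\,.
\]
This decays exponentially in $\max_i j_i$, so the contributions have a finite sum. Thus $M_n$ is bounded in $L^2$, and with positive probability $M_n>0$ for all $n$. By compactness, $A^N$ then meets the support of $\rho$, which gives a slice with at least $N$ points. Lemma \ref{lem:01} completes the proof.\qed

\subsection{Proof of Claim \ref{D}}

Here $0<\sigma<k$. We use the following theorem of Graf, Mauldin and Williams \cite{GMW} (see also \cite{Liu}): dyadic fractal percolation on $[0,1]^k$ with parameter $2^{\sigma-k}$ has positive and finite $\HH^{\phi_\sigma}$ measure, almost surely on non-extinction. The cubes that meet the face $[0,1]^k\times\{0\}$ form such a process. So the supremum in Claim \ref{D} is positive, by Lemma \ref{lem:01}.

For finiteness we need a uniform count of retained cubes. Bounds of this kind are known from \cite{SS15,PR,SS18}; we include a proof for completeness.

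\begin{lemma}\label{lem:count}
There are $\cB_n$-measurable random variables $S_n$, with $\sup_nS_n<\infty$ almost surely, such that for every $V$ the tree $\cT(V,n)$ has $O(S_n2^{\sigma n})$ retained cubes of level $n$.
\end{lemma}

\begin{proof}
Let $\nu_V(Q)$ be the measure of the set of $x$ for which $(x,V(x))$ lies in the half-open version of $Q$. Put
\[
Y_n(V)=p^{-n}\sum_{Q\in\cD_n\text{ retained}}\nu_V(Q)\,,\qquad S_n=\sup_VY_n(V)\,.
\]
For $Q\in\cT(V_{L,t},n)\cap\cD_n$, the integral of $\nu_{V_{L,t'}}(Q)$ over a suitable ball $|t'-t|=O(2^{-n})$ equals $2^{-dn}$. Summing over the retained $Q$ gives the stated count.

Given $\cB_{n-1}$, the variable $Y_n(V)$ is a sum of independent terms in $[0,2^{-\sigma n}]$, with mean $Y_{n-1}(V)$. By \eqref{eq:chernoff}, it exceeds $(1+n^{-2})\max(S_{n-1},1)$ with probability at most $\exp(-2^{\sigma n}/(3n^4))$.

Let $r=(k+1)n$. Classify the planes meeting $[0,1]^d$ by the vectors $\lfloor2^nV(x)\rfloor$, $x\in2^{-n-r}\Z^k\cap[0,1]^k$. The classes are cut out by $2^{O(n)}$ hyperplanes in the space of parameters $(L,t)$, so there are $2^{O(n)}$ of them. By Lemma \ref{lem:grid}, two planes in one class have the same $\lfloor2^nV(x)\rfloor$ outside a set of $x\in[0,1]^k$ of measure $O(2^{-r})$. Their values of $Y_n$ thus differ by $O(p^{-n}2^{-r})=O(2^{-n})$. Take one plane from each class and apply the Borel--Cantelli lemma. Almost surely,
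\[
S_n\le(1+n^{-2})\max(S_{n-1},1)+O(2^{-n})
\]
for all large $n$, and so $S_n$ is bounded.
\end{proof}

As in \cite{GMW}, we build a cover by stopping at unusually thick cubes. Let $n$ be large, let $V\in\cV(2^{-2n})$ and $\cT=\cT(V,2n)$. Let $h$ be the largest integer such that $D=2C_02^{kh}$ satisfies $p^D\ge n^{-1/2}$. Then $2^{kh}$ is comparable to $\log n$, and $p^{-h}$ is comparable to $(\log n)^{1-\sigma/k}$. Hence
\begin{equation}\label{eq:gaugebound}
\phi_\sigma(\diam R)=O(2^{-\sigma j}p^{-h})\qquad\text{for }R\in\cD_j\,,\ n\le j\le2n\,.
\end{equation}

For each $Q\in\cT$, fix a family of exactly $D$ proper dyadic subcubes of $Q$, at most $h$ levels below $Q$, that includes all such subcubes belonging to $\cT$. This is possible by \eqref{eq:tree}, since $D\le2^{dh}$. Call $Q$ \emph{full} if all cubes of this family are chosen. Let $B=\lfloor n/h\rfloor$ and $n_b=n+bh$ for $0\le b\le B$. Call a retained cube of $\cT\cap\cD_{n_b}$ \emph{terminal} if none of its ancestors of levels $n_0,\dots,n_{b-1}$ is full, and either it is full or $b=B$. The terminal cubes cover $A\cap V'$ for every plane $V'$ approximated by $V$.

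Condition on $\cB_n$, and let $Q\in\cT\cap\cD_n$ be retained. A cube $R\subset Q$ in $\cT\cap\cD_{n_b}$ is retained with probability $p^{bh}$. Given this, its ancestors of levels $n_0,\dots,n_{b-1}$ are full independently, each with probability $p^{D-h}\ge n^{-1/2}$. Independently, $R$ itself is full with probability $p^D$. By \eqref{eq:tree} and \eqref{eq:gaugebound}, the sum $\Sigma_Q$ of $\phi_\sigma(\diam R)$ over the terminal cubes $R\subset Q$ has mean
\[
O(2^{-\sigma n}p^{-h})\Bigl(\sum_{b<B}(1-p^{D-h})^bp^D+(1-p^{D-h})^B\Bigr)\,.
\]
The bracket is at most $p^h+e^{-B/\sqrt n}=O(p^h)$, so the mean is $O(2^{-\sigma n})$.

We may also cover $Q$ by itself. For the planes $V'$ above, we get
\[
\HH^{\phi_\sigma}_{\sqrt d\,2^{-n}}(A\cap V')\le X:=\sum_Q\min\bigl(\Sigma_Q,\phi_\sigma(\diam Q)\bigr)\,,
\]
where $Q$ runs over the retained cubes of $\cT\cap\cD_n$. Given $\cB_n$, the terms are independent and of size $O(2^{-\sigma n}\log n)$. By Lemma \ref{lem:count}, their sum has mean at most $CS_n$ for a constant $C$. By \eqref{eq:chernoff},
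\[
\PP(X\ge2CS_n+2)\le\exp\bigl(-\Omega(2^{\sigma n}/\log n)\bigr)\,.
\]
A union bound over $\cV(2^{-2n})$ and the Borel--Cantelli lemma show that, almost surely,
\[
\sup_{V'}\HH^{\phi_\sigma}(A\cap V')\le2C\sup_nS_n+2<\infty\,.
\]
This completes the proof.\qed

\end{document}
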